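# Exact rates and constants for adaptive estimation of the memory parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Bibi and Jouini constructed an adaptive estimator of the memory parameter that is asymptotically normal at the minimax rate up to a power of $\log N$. Under weaker hypotheses, we prove a centred central limit theorem with no logarithmic loss, and we show that its rate cannot be improved even pointwise. The same estimator is optimal, constant included, over the full Hölder-type classes with unknown exponent and radius. There the cost of adaptation is a power of $\log\log N$ in probability and a power of $\log N$ for moment risks. We determine the exact constant in both cases.

## 1. Introduction

### 1.1 Model

We observe $X_1,\dots,X_N$ from a centred stationary process with $EX_0X_t=\int_{-\pi}^{\pi}e^{it\lambda}f(\lambda)\,d\lambda$ and
$$f(\lambda)=c_f|\lambda|^{-D}\bigl(1+\Delta(\lambda)\bigr),\qquad c_f>0,\quad D<1 .$$
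Fix $D_-\le0<D_+<1$; the estimator will not use these bounds. Let $\mathcal F(\beta,L)$ be the class of such $f$ with $D\in[D_-,D_+]$ and $|\Delta(\lambda)|\le L|\lambda|^\beta$ on $[-\pi,\pi]$. This is Assumption A1 of Bardet, Bibi and Jouini [3], where $\beta$ is called $D'$. Their Assumption A1′ is the case $\theta>0$ of
$$\Delta(\lambda)=(\theta+o(1))|\lambda|^\beta\quad(\lambda\to0),\qquad\theta\ne0. \tag{H$_\beta$}$$

We call $X$ *linear* if $X_t=\sum_{s\in\mathbb Z}c_{t-s}\varepsilon_s$, where $\sum c_s^2<\infty$ and the $\varepsilon_s$ are i.i.d. with mean 0, variance 1 and $E\varepsilon_s^4\le\mu_4$, for a fixed $\mu_4\ge3$. This includes the Gaussian case.

### 1.2 Previous results

For known $\beta$, the minimax rate is $N^{-\beta/(2\beta+1)}$ (Giraitis, Robinson and Samarov [9]). For unknown $\beta$, the best results I know are the following.

* **Limit theorems.** For Gaussian processes satisfying A1′, Theorem 1 of [3] gives a central limit theorem and the rate $N^{-\beta/(2\beta+1)}(\log N)^\rho$. Here $\rho>2(1+3\beta)/((\ell-2)\beta)$, and $\ell$ is a fixed number of scales. Bardet and Bibi [2] obtained the same rate for linear processes with symmetric innovations. The estimator of Bardet and Dola [4] also has a logarithmic loss.
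* **Uniform bounds.** Giraitis, Robinson and Samarov [10] showed that adaptation costs a logarithmic factor in quadratic risk, and attained their lower bound up to a further logarithmic factor. Andrews and Sun [1] attained the minimax rate in probability up to a logarithmic factor. Iouditsky, Moulines and Soulier [12] obtained rates up to a logarithmic factor under global smoothness.
* **Constants.** Soulier [17] found an exact non-adaptive constant in the slowly varying case, which corresponds to $\beta=0$.

In the analogous tail-index problem for i.i.d. data, pointwise adaptation without loss is due to Hall and Welsh [11] and Drees and Kaufmann [8]. Carpentier and Kim [6] and Boucheron and Thomas [5] found a $\log\log N$ cost for uniform adaptation, without matching constants.

### 1.3 Results

Section 2 defines an estimator $\tilde D$ and a data-driven normalisation $\tilde m$. They depend on three numbers chosen by the statistician:

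* a loss exponent $p\ge0$;
* a constant $K>0$;
* an upper bound $B\in(0,\infty]$ for $\beta$.

The choice $B=\infty$ is always allowed, and we make it when $p=0$. Put
$$\alpha=\frac1{2\beta+1},\qquad \alpha_B=\frac1{2B+1},\qquad \sigma^2=\frac{2\pi}N,\qquad \kappa_\beta=\frac{\beta^2}{(\beta+1)^2\sqrt{2\beta+1}} .$$

**Theorem 1 (no logarithmic loss).**

(a) Let $X$ be linear and satisfy (H$_\beta$), with any $D<1$ and $0<\beta<B$. Then
$$\sqrt{\tilde m}\,(\tilde D-D)\xrightarrow{d}\mathcal N(0,1),\qquad \frac{\tilde m}{N^{2\beta/(2\beta+1)}}\xrightarrow{P}\frac{K}{(2\pi)^{1-\alpha}(\kappa_\beta|\theta|)^{2\alpha}} .$$

(b) Let $\beta>0$. No estimator sequence satisfies $N^{\beta/(2\beta+1)}(\hat D_N-D)\xrightarrow{P}0$ for every Gaussian process obeying (H$_\beta$) with $\theta>0$.

Thus $N^{\beta/(2\beta+1)}(\tilde D-D)$ has a centred normal limit. Its variance can be made arbitrarily small by increasing $K$, but no estimator has a faster rate at every point of the model.

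For the uniform results, define
$$I_\beta=\min_{a\in\mathbb R}\int_0^\infty\bigl(|a-\log u|-u^\beta\bigr)_+^2\,du .$$
The integral is positive and continuous in $(a,\beta)$. It tends to infinity with $|a|$, uniformly in $\beta$, as one sees on $1/2<u<1$. So the minimum is attained at some $a_\beta$ that is locally bounded in $\beta$, and $I_\beta$ is positive and continuous. Put
$$\tau^2=2\log\log N+p(\alpha-\alpha_B)\log N,\qquad \psi=\psi_N(\beta,L)=L^{\alpha}\Bigl(\frac{\sigma^2\tau^2}{I_\beta}\Bigr)^{\alpha\beta}.$$
Equivalently,
$$\psi^2(\psi/L)^{1/\beta}I_\beta=\sigma^2\tau^2. \tag{1}$$

**Theorem 2 (exact constant in probability).** Let $p=0$, so that
$$\psi=L^{1/(2\beta+1)}\Bigl(\frac{4\pi\log\log N}{I_\beta\,N}\Bigr)^{\beta/(2\beta+1)},$$
and let $\eta>0$.

(a) We have $P(|\tilde D-D|>(1+\eta)\psi)\to0$, uniformly over linear processes with $f\in\mathcal F(\beta,L)$ and over $(\beta,L)$ in compact subsets of $(0,\infty)^2$.

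(b) For Gaussian processes, any $L>0$ and any $0<\beta_1<\beta_2<\infty$,
$$\inf_{\hat D}\ \sup_{\beta_1\le\beta\le\beta_2}\ \sup_{f\in\mathcal F(\beta,L)}P_f\bigl(|\hat D-D|>(1-\eta)\psi\bigr)\to1 .$$

**Theorem 3 (exact constant for moments).** Let $p>0$. For Gaussian processes put
$$\mathcal R_N(\hat D;\beta,L)=\sup_{f\in\mathcal F(\beta,L)}\psi^{-p}E_f|\hat D-D|^p .$$

(a) We have $\mathcal R_N(\tilde D;\beta,L)\le1+o(1)$, uniformly on compact subsets of $(0,B)\times(0,\infty)$.

(b) Suppose an estimator sequence satisfies $\mathcal R_N(\hat D;\beta',1)\le N^{o(1)}$ for each $\beta'<B$. Then $\liminf_N\mathcal R_N(\hat D;\beta,L)\ge1$ for every $\beta<B$ and every $L>0$.

For example, with $B=\infty$ the best worst-case mean squared error of an adaptive estimator is asymptotic to
$$L^{2/(2\beta+1)}\Bigl(\frac{4\pi\log N}{(2\beta+1)I_\beta N}\Bigr)^{2\beta/(2\beta+1)} .$$

To my knowledge Theorems 1 and 2, and the constant in Theorem 3, are new. The tuning sequences below are chosen for the proofs, and I make no finite-sample claim. For $\beta>2$, [1] also covers larger classes containing polynomial terms, which are not treated here.

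**Sources of ideas.** The stopping rule combines Lepski's method [14] with the goodness-of-fit selection of Veitch, Abry and Taqqu [18]. Rescaling a stopping index follows Drees and Kaufmann [8]. The link between exact constants and optimal recovery comes from the white-noise theory of Donoho [7], Lepski and Spokoiny [15], and Klemelä and Tsybakov [13].

The additional device here is the projection (2). The noise has to be guarded against at all scales, but near the critical scale it is much smaller than the threshold. The projection uses this to reach the exact constant without knowing $\beta$ or $L$.

## 2. The estimator

Throughout, $N$ is large and $q=\lceil(\log\log N)^{1/8}\rceil$.

**Band energies.** Fix a smooth $h_0:\mathbb R\to[0,1]$ equal to 0 on $(-\infty,0]$ and to 1 on $[1,\infty)$. Let $h(x)=h_0(qx)h_0(q(1-x))$ and
$$Z_k=\sqrt{2/N}\sum_{t=1}^{N-1}h(t/N)\sin(\pi kt/N)X_t .$$
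Put $\lambda_j=\pi e^{j/q}/N$, $w_j=\lambda_j-\lambda_{j-1}$, $n_j=Nw_j/\pi$, and
$$T_j=\frac1{n_j}\sum_{k:\ \lambda_{j-1}<\pi k/N\le\lambda_j}Z_k^2,\qquad Y_j=\log T_j .$$
The $T_j$ replace the wavelet variances of [3]. Let
$$j_0=\lceil q\sqrt{\log N}\rceil,\qquad j_1=\lfloor q(\log N-\sqrt{\log N})\rfloor .$$
Only the bands $j_0-2q^2<j\le j_1$ are used. If one of these $T_j$ vanishes, set $\tilde D=0$ and $\tilde m=1$.

**Local fits.** Let $W_j=\{j-q^2+1,\dots,j\}$ and $\|y\|_j^2=\sum_{i\in W_j}w_iy_i^2$. Minimise $\|(Y_i-a+d\log\lambda_i)_i\|_j$ over $(a,d)$. Call the minimising slope $d=D_j$, and call the minimum $\sigma R_j$.

**Stopping rule.** Put
$$\tau_j^2=2\log\log N+p\log_+(N^{-\alpha_B}/\lambda_j),\qquad r_j=\sigma\tau_j/\sqrt{\lambda_j},$$
$$\hat\jmath=\max\{j\in[j_0,j_1]:\ R_i\le(1+q^{-1/2})\tau_i\ \text{ for all }j_0<i\le j\}.$$
Let $\Pi(x;y,r)$ be the point of $[y-r,y+r]$ nearest to $x$. With $J=\lceil2q\log q\rceil\le q^2$, set
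$$\bar D=\Pi\bigl(D_{\hat\jmath-J};\ D_{\hat\jmath},\ q^{1/2}r_{\hat\jmath}\bigr). \tag{2}$$

**Rescaling and bias correction.** Put $\hat\alpha=\log(1/\lambda_{\hat\jmath})/\log N$ and $\hat\beta=(1-\hat\alpha)/(2\hat\alpha)$. Let $\tilde\jmath$ be the largest $j\in[j_0,\hat\jmath]$ with $\lambda_j\le K\lambda_{\hat\jmath}\tau_{\hat\jmath}^{-2\hat\alpha}$, or $j_0$ if there is none. Define
$$\gamma=(\lambda_{\tilde\jmath}/\lambda_{\hat\jmath})^{\hat\beta},\qquad \check D=D_{\tilde\jmath}-\gamma(D_{\hat\jmath}-D_{\tilde\jmath}),\qquad \tilde m=\lambda_{\tilde\jmath}/\sigma^2 .$$
Finally, $\tilde D$ is $\Pi(\check D;\bar D,r_{\hat\jmath}/\log q)$, truncated to $[-N,N]$.

## 3. Reduction to a regression model

In Sections 3 and 4, constants and $O,o$ terms are deterministic. They are uniform over the indices, over linear processes with $f\in\mathcal F(\beta,L)$, and over $(\beta,L)$ in a compact subset of $(0,B)\times(0,\infty)$. A quantity is *negligible* if it is $O((\log N)^{-r})$ for every $r$.

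The bound $|\Delta|\le L|\lambda|^\beta$ is needed only on a fixed neighbourhood of 0, together with a bound on $\int|\Delta|$. These two sections therefore also apply to any fixed $f$ satisfying (H$_\beta$), with $L=2|\theta|$.

**Lemma 4.** Put $\zeta_j=\sqrt{n_j/2}\,(T_j/ET_j-1)$.

(i) There is a number $a$, independent of $j$, such that
$$\log ET_j=a-D\log\lambda_j+b_j+O(n_j^{-7/8}),\qquad |b_j|\le(1+o(1))L\lambda_j^\beta .$$
Under (H$_\beta$), $b_j=(1+o(1))\theta\lambda_j^\beta$.

(ii) For deterministic unit vectors $v$, we have $\langle v,\zeta\rangle\xrightarrow{d}\mathcal N(0,1)$. Moreover, for $1\le x\le\log N$,
$$P(\langle v,\zeta\rangle>x)\le e^{-(1-C/q)x^2/2}+\delta_N,$$
where $\delta_N$ is negligible. In the Gaussian case $\delta_N=0$.

*Proof.* **Localisation.** Let $\underline k$ and $\bar k$ be the smallest and largest $k$ used. Then $1/\underline k$, $\bar k/N$ and all the $1/n_j$ are negligible. Write $\Delta_N(x)=\Delta(\pi x/N)$. Rescaling $X$ changes only $a$, so assume
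$$2\pi f(\pi x/N)=|x|^{-D}(1+\Delta_N(x)).$$
Integrals in $x$ are over $[-N,N]$. Put
$$\varphi_k(x)=\frac1N\sum_th(t/N)\sin(\pi kt/N)e^{i\pi tx/N}.$$
Parseval's identity and the orthonormality of the discrete sines give
$$\int\Bigl|\sum_ky_k\varphi_k\Bigr|^2\le\sum_k y_k^2. \tag{3}$$

Summing by parts $r$ times shows that, for $|y|\le N$,
$$\Bigl|N^{-1}\sum_th(t/N)e^{i\pi ty/N}\Bigr|\le C_r(1+|y|/q)^{-r}.$$
The same holds for $h^2$. Both $x+k$ and $x-k$ are at distance at least $||x|-k|$ from $2N\mathbb Z$. Hence
$$|\varphi_k(x)|\le C_r\bigl(1+||x|-k|/q\bigr)^{-r},\qquad \int|\varphi_k|^2=\bar h+O(k^{-2}),$$
where $\bar h=N^{-1}\sum_th(t/N)^2=1+O(1/q)$.

Let $U_k=\{x:||x|-k|\le k^{1/8}\}$. Off $U_k$, the number $y=||x|-k|$ satisfies $y/q\ge y^{1/2}$ and $k+|x|\le3y^8$. So $|\varphi_k(x)|\le C_r(k+|x|)^{-r}$ there, for every $r$. Since $D\le D_+<1$,
$$\int_{U_k^c}|\varphi_k|^2\bigl(1+(k/|x|)^D\bigr)(1+|\Delta_N|)\le Ck^{-2}. \tag{4}$$
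On $U_k$ we have $(k/|x|)^D=1+O(k^{-7/8})$.

**Means and covariances.** Let $\Sigma$ be the covariance matrix of the variables $\xi_k=k^{D/2}Z_k$. Then $y^\top\Sigma y=\int|F_y|^2$, where
$$F_y=\sqrt{1+\Delta_N}\,\sum_ky_k(k/|x|)^{D/2}\varphi_k .$$
By (4), $\Sigma_{kk}=\bar h(1+\bar\Delta_k)+O(k^{-7/8})$, where $\bar\Delta_k$ is a weighted average of $\Delta_N$ over $U_k$.

Comparison with an integral shows that the sum of $k^{-D}/n_j$ over band $j$ equals $c_{q,D}e^{-Dj/q}(1+O(1/n_j))$. The factor $c_{q,D}=1+O(1/q)$ does not depend on $j$. This proves (i), with $e^{b_j}-1$ a weighted average of $\Delta$ over frequencies $|\lambda|=(1+o(1))\lambda_j$.

Next, write
$$F_y=1_{\{|x|\le2\bar k\}}\sqrt{1+\Delta_N}\sum_ky_k\varphi_k+\sum_ky_ke_k . \tag{5}$$
By (4), $\|e_k\|_2^2\le Ck^{-7/4}$. For unit $y$, the last sum therefore has $L^2$ norm $O(\underline k^{-3/8})$, which is negligible. By (3), $\|\Sigma\|\le1+O(1/q)$.

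We have $\Sigma_{kk}=1+O(1/q)$ and $\sum_l\Sigma_{kl}^2\le\|\Sigma\|^2$. So the off-diagonal row sums of the symmetric matrix $(\Sigma_{kl}^2)$ are $O(1/q)$. That matrix is thus within $O(1/q)$ of the identity in operator norm.

**Gaussian case.** Write $Q=\langle v,\zeta\rangle=\sum_ka_k(\xi_k^2-E\xi_k^2)$, where $a_k=v_j(2n_j)^{-1/2}(1+O(1/q))$ in band $j$. By the preceding paragraph,
$$V:=2\sum_{k,l}a_ka_l\Sigma_{kl}^2=1+O(1/q).$$
Diagonalising gives $Q=\sum\mu_i(\chi_i^2-1)$ with independent standard normal $\chi_i$ and $2\sum\mu_i^2=V$. The number $\nu=\max|\mu_i|\le\|\Sigma\|\max|a_k|$ is negligible. Lyapunov's theorem gives asymptotic normality. For $0\le x\le\log N$,
$$\log Ee^{xQ}\le\frac{x^2V}{2(1-2x\nu)},$$
and Markov's inequality gives the tail bound.

**Linear case.** Write $\xi_k=\sum_su_k(s)\varepsilon_s$. Then
$$Q=\sum_{s,t}A_{st}(\varepsilon_s\varepsilon_t-1_{\{s=t\}}),\qquad A=\sum_ka_k\,u_k\otimes u_k,$$
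with $\|A\|=\nu$ and $2\sum A_{st}^2=V$.

For unit $y$, Fourier inversion gives $|\sum_ky_ku_k(s)|\le(2N)^{-1/2}\int|F_y|$. By (5) and Cauchy–Schwarz, this is $O((\bar k/N)^{1/2}+\underline k^{-3/8})$. Hence $\sup_s\sum_ku_k(s)^2$ is negligible, and so is
$$\sum_sA_{ss}^2\le\Bigl(\sup_s\sum_ku_k(s)^2\Bigr)\sum_ka_k^2\Sigma_{kk}.$$
By Chebyshev's inequality, the diagonal part of $Q$ exceeds $1/\log N$ in absolute value with negligible probability. This also holds for Gaussian innovations.

For the off-diagonal part we use the following result of Mossel, O'Donnell and Oleszkiewicz [16, Theorem 2.1].

> Consider a multilinear polynomial of degree 2 and variance 1 in independent standardised variables with third absolute moments at most $\mu_3$. Suppose that, for each variable, the squared coefficients of the monomials containing it sum to at most $\iota$. Then replacing the variables by independent standard normals changes the distribution function by at most $C\mu_3^{1/3}\iota^{1/16}$.

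This extends to infinite sums by $L^2$ truncation. Here $\iota\le C\nu^2$ is negligible. So the law of $Q$ agrees with its Gaussian counterpart up to a shift of $2/\log N$ and a negligible probability. This proves (ii). ∎

Let $E_0=\{\max_j|\zeta_j|\le\log N\}$. By Lemma 4, $P(E_0^c)$ is negligible. In the Gaussian case it is $O(N^{-r})$ for every $r$. Since $2/n_j=\sigma^2/w_j$, expanding the logarithm gives, on $E_0$,
$$Y_j=a-D\log\lambda_j+b_j+\sigma w_j^{-1/2}z_j,\qquad \max_j|z_j-\zeta_j|\ \text{negligible}. \tag{6}$$

Write $|z|_W^2=\sum_{i\in W}z_i^2$. If $|W|\le5q^2$, the unit sphere of $\mathbb R^W$ has a $1/q$-net with at most $(2q+1)^{5q^2}\le e^{q^3}$ points. The maximum of $\langle v,\zeta\rangle$ over this net is at least $(1-1/q)|\zeta|_W$. Therefore, for $2\le x\le\log N$,
$$P(E_0,\ |z|_W>x)\le e^{q^3}\bigl(e^{-(1-C/q)x^2/2}+\delta_N\bigr). \tag{7}$$
Note that $e^{q^3}=(\log N)^{o(1)}$.

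## 4. Uniform upper bounds

### 4.1 Deterministic estimates

The last $q$ indices of $W_j$ have weights of order $\lambda_j/q$, and their values of $\log\lambda_i$ are spaced by $1/q$. Hence, for all $a,d$,
$$\sum_{i=j-q+1}^jw_i(a+d\log\lambda_i)^2\ge c\lambda_jd^2. \tag{8}$$
Also $\|b\|_j^2\le(1+o(1))L^2\lambda_j^{2\beta+1}/(2\beta+1)\le L^2\lambda_j^{2\beta+1}$. Least squares is an orthogonal projection, so on $E_0$,
$$R_j\le\frac{L\lambda_j^{\beta+1/2}}\sigma+|z|_{W_j},\qquad |D_j-D|\le C\Bigl(L\lambda_j^\beta+\frac{\sigma|z|_{W_j}}{\sqrt{\lambda_j}}\Bigr). \tag{9}$$

We also have
$$|D_j-D_i|\le Cr_i\qquad(j_0<i\le j\le\hat\jmath). \tag{10}$$
Indeed, suppose first that $j-i\le q$. The last $q$ indices of $W_i$ then lie in $W_j$. Since $\tau_j\le\tau_i$, the two fitted lines differ on these indices by at most $4\sigma\tau_i$ in weighted norm, and (8) applies. The general case follows in steps of length $q$, because $r_{i+q}\le e^{-1/2}r_i$.

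### 4.2 The good event

Let $j_*$ be the largest $j$ with $L\lambda_j^{\beta+1/2}\le\sigma\tau/2$, and put $\lambda_*=\lambda_{j_*}$. Then $\lambda_*=N^{-\alpha+o(1)}$, so $[j_*-2q^2,j_*+2q^2]\subset(j_0,j_1)$. Moreover,
$$\psi\asymp L\lambda_*^\beta\asymp\sigma\tau/\sqrt{\lambda_*},\qquad \tau_j\sim\tau\quad\text{for }|j-j_*|\le q^2 .$$
Both $\tau^2$ and all the $\tau_j^2$ are at least $q^8$. Define
$$E_1=E_0\cap\Bigl\{\sum_{|i-j_*|\le2q^2}z_i^2\le\tau^2/q^4\Bigr\},\qquad \mathcal G=E_1\cap\{\hat\jmath\ge j_*-q^2\}.$$
By (7),
$$P(E_0\setminus E_1)\le e^{q^3}\bigl(e^{-\tau^2/(4q^4)}+\delta_N\bigr)\to0. \tag{11}$$

Suppose $\hat\jmath=j<j_*-q^2$. Then $R_{j+1}>(1+q^{-1/2})\tau_{j+1}$, while the bias term in the bound (9) for $R_{j+1}$ is at most $e^{-q/2}\tau_{j+1}$. On $E_0$ this forces $|z|_{W_{j+1}}>(1+\frac12q^{-1/2})\tau_{j+1}$. By (7) and $\tau_{j+1}^2\ge q^8$,
$$P(E_0,\ \hat\jmath=j)\le e^{-\tau_{j+1}^2/2-q^7}+e^{q^3}\delta_N\qquad(j<j_*-q^2). \tag{12}$$
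There are at most $q\log N$ such $j$, and $e^{-\tau_{j+1}^2/2}\le1/\log N$. Hence $P(\mathcal G)\to1$.

On $\mathcal G$, (9) gives $R_j\le\tau/2+\tau/q^2<\tau_j$ for $j_*-q^2<j\le j_*$. So $\hat\jmath\ge j_*$. By (9) at $j_*$ and by (10),
$$|D_j-D|\le C\psi\qquad(j_*\le j\le\hat\jmath). \tag{13}$$
Put $M=\lambda_{\hat\jmath}/\lambda_*$, which is at least 1 on $\mathcal G$.

### 4.3 The exact constant

**Lemma 5.** On $\mathcal G\cap\{M\ge q^{1/2}\}$, we have $|D_{\hat\jmath}-D|\le(1+o(1))\psi$.

*Proof.* Let $j=j_*+\lfloor\frac12q\log q\rfloor\le\hat\jmath$ and $d=D_j-D$. By (10), $|D_{\hat\jmath}-D_j|\le Cq^{-1/4}\psi$, so it suffices to bound $|d|$. By (13) we may assume $\psi\le|d|\le C\psi$.

Put $\ell=(|d|/L)^{1/\beta}\asymp\lambda_*$ and $u_i=\lambda_i/\ell$. Then $|b_i|\le(1+o(1))|d|u_i^\beta$. We know that $R_j\le(1+o(1))\tau$ and $|z|_{W_j}\le\tau/q^2$. So (6) gives, for some real $a'$,
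$$\bigl\|\bigl(b_i-d(a'-\log u_i)\bigr)_i\bigr\|_j\le(1+o(1))\sigma\tau .$$
Consequently
$$d^2\ell\sum_{i\in W_j}(u_i-u_{i-1})\bigl(|a'-\log u_i|-(1+o(1))u_i^\beta\bigr)_+^2\le(1+o(1))\sigma^2\tau^2 .$$

The $u_i$ have logarithmic mesh $1/q$. They range from order $q^{1/2}e^{-q}$ to order $q^{1/2}$, so they exhaust $(0,\infty)$. We claim that the sum is at least $I_\beta-o(1)$, uniformly.

To see this, take any sequence of parameter values, and pass to a subsequence along which $\beta$ converges and $a'$ converges in $[-\infty,\infty]$. View the sum as the integral of a step function. By Fatou's lemma, its lower limit is at least $I_{\lim\beta}$, and it is infinite if $|a'|\to\infty$. Continuity of $I_\beta$ proves the claim.

Thus $d^2(|d|/L)^{1/\beta}I_\beta\le(1+o(1))\sigma^2\tau^2$. Comparing with (1) finishes the proof. ∎

**Proof of Theorem 2(a).** Work on $\mathcal G$, with any $p\ge0$. We always have $r_{\hat\jmath}\le C\psi M^{-1/2}$.

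If $M\le q^{3/2}$, then $r_{\hat\jmath}\asymp\psi M^{-1/2}$ and $cq^{-2}\le\lambda_{\hat\jmath-J}/\lambda_*\le q^{-1/2}$. The window $W_{\hat\jmath-J}$ then lies in the range controlled by $E_1$, so (9) gives
$$|D_{\hat\jmath-J}-D|\le C\psi(q^{-\beta/2}+q^{-1})\qquad(M\le q^{3/2}). \tag{14}$$

There are three cases.

1. If $M<q^{1/2}$, the radius in (2) is at least $cq^{1/4}\psi$. By (13) and (14), $\bar D=D_{\hat\jmath-J}$, so its error is $o(\psi)$.
2. If $q^{1/2}\le M\le q^{3/2}$, use that $\bar D$ lies between $D_{\hat\jmath-J}$ and $D_{\hat\jmath}$. By (14) and Lemma 5, both have error at most $(1+o(1))\psi$.
3. If $M>q^{3/2}$, then $|\bar D-D_{\hat\jmath}|\le Cq^{-1/4}\psi$, and Lemma 5 applies.

Finally, $|\tilde D-\bar D|\le C\psi/\log q$. Therefore
$$|\tilde D-D|\le(1+o(1))\psi\quad\text{on }\mathcal G. \tag{15}$$
Since $P(\mathcal G)\to1$ uniformly, the result follows. ∎

**Proof of Theorem 3(a).** Now $\delta_N=0$ and $\tau^2\asymp\log N$. By (15), it suffices to show that $\mathcal G^c$ contributes $o(\psi^p)$ to the risk. This is true of $E_0^c$, because $|\tilde D|\le N$.

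On $E_0$ we have $|z|_{W_j}\le2q\log N$, and all $\tau_j$ are $O(\sqrt{\log N})$. So (9), (10) and the two projections give
$$|\tilde D-D|\le(\log N)^2\bigl(N\lambda_{\min(\hat\jmath,j_*)}\bigr)^{-1/2}.$$

On $(E_0\setminus E_1)\cap\{\hat\jmath\ge j_*-q^2\}$, this is at most $(\log N)^3\psi$. By (11), the probability of that event is negligible.

On $E_0\cap\{\hat\jmath<j_*-q^2\}$, use (12) and $e^{-\tau_{j+1}^2/2}\le(N^{\alpha_B}\lambda_{j+1})^{p/2}$. The total contribution is at most
$$Cq(\log N)^{2p+1}N^{-p(1-\alpha_B)/2}.$$
This is $o(\psi^p)$, because $\psi=N^{-(1-\alpha)/2+o(1)}$ and $\alpha-\alpha_B$ is bounded away from zero. ∎

## 5. Proof of Theorem 1(a)

Fix $f$ satisfying (H$_\beta$), and apply Sections 3 and 4 with $L=2|\theta|$.

**Bias.** The functions $1$ and $-(1+\log u)$ are orthonormal in $L^2(0,1)$. The coefficients of $u^\beta$ on them are $1/(\beta+1)$ and $-\beta/(\beta+1)^2$, and the residual has norm $\kappa_\beta$. Put $\theta'=-\theta\beta/(\beta+1)^2$.

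By Lemma 4(i) and convergence of Riemann sums, the fit to $(b_i)$ on $W_j$ has slope $(1+o(1))\theta'\lambda_j^\beta$ and residual norm $(1+o(1))\kappa_\beta|\theta|\lambda_j^{\beta+1/2}$. Both statements are uniform in $j$.

**The selected scales.** Let $\lambda^\sharp=(\sigma\tau/(\kappa_\beta|\theta|))^{2\alpha}$. The ratio $\lambda^\sharp/\lambda_*$ converges to a finite limit greater than 1. On $\mathcal G$, for $j_*\le j\le j_*+q^2$,
$$R_j/\tau_j=(1+o(1))(\lambda_j/\lambda^\sharp)^{\beta+1/2}+o(1).$$
Since $\hat\jmath\ge j_*$, it follows that $\lambda_{\hat\jmath}\sim\lambda^\sharp$ on $\mathcal G$.

Hence $\hat\alpha-\alpha$ and $\hat\beta-\beta$ are $O(\log\log N/\log N)$. As $\log\tau=O(\log\log N)$, we obtain, on $\mathcal G$,
$$\lambda_{\tilde\jmath}\sim\lambda^\circ:=K\Bigl(\frac{\sigma}{\kappa_\beta|\theta|}\Bigr)^{2\alpha},\qquad \gamma\sim(\lambda^\circ/\lambda^\sharp)^\beta\to0. \tag{16}$$
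This proves the assertion about $\tilde m$.

**The noise at the random index.** For $0\le i<q^2$, put $\omega_i=e^{-i/q}(1-e^{-1/q})$ and
$$\bar x=\frac{\sum_i\omega_i\,i/q}{\sum_i\omega_i},\qquad v_i=\frac{\sqrt{\omega_i}\,(i/q-\bar x)}{\sum_l\omega_l(l/q-\bar x)^2}.$$
Put $v_i=0$ for all other $i$, and let $S_j=\sum_iv_i\zeta_{j-i}$. By (6), on $E_0$,
$$D_j-D=(1+o(1))\theta'\lambda_j^\beta+\sigma\lambda_j^{-1/2}(S_j+o(1)). \tag{17}$$

Riemann sums give $\bar x\to1$ and $\sum v_i^2\to1$. Choose a deterministic $j^\circ$ with $\lambda_{j^\circ}\sim\lambda^\circ$. By Lemma 4, $S_{j^\circ}\xrightarrow{d}\mathcal N(0,1)$. We claim that
$$S_{\tilde\jmath}-S_{j^\circ}\xrightarrow{P}0. \tag{18}$$

The supremum norm and the total variation of $(v_i)$ are $O(q^{-1/2})$. Hence $\sum_i(v_{i+n}-v_i)^2\le Cn/q$ for $n\ge1$.

Fix $\eta\in(0,1)$, and take an interval of indices centred at $j^\circ$, of length $2^n\in[\eta q,2\eta q)$. At dyadic level $l\le n$, it carries $2^l$ increments of $S$. Each is a linear form in $\zeta$ with coefficient norm at most $C_1(\eta2^{-l})^{1/2}$.

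Apply Lemma 4(ii) with $x=\eta^{-1/4}2^{3l/8}$, and bound the exponential by $Cx^{-4}$. Each increment then exceeds $C_1\eta^{1/4}2^{-l/8}$ in absolute value with probability at most $C\eta2^{-3l/2}+2\delta_N$. Summing over increments and levels, the oscillation of $S$ on the interval is at most $C\eta^{1/4}$, with probability at least $1-C\eta-o(1)$.

By (16), $\tilde\jmath-j^\circ=o(q)$ on $\mathcal G$. Letting $\eta\to0$ proves (18).

**Conclusion.** On $\mathcal G$, the noise in $D_{\hat\jmath}$ is $O(\psi/q^2)$, while $(\lambda^\sharp)^\beta\asymp\psi$. So (16) gives
$$\gamma(D_{\hat\jmath}-D)=(1+o(1))\theta'(\lambda^\circ)^\beta .$$
Now
$$\check D-D=(1+\gamma)(D_{\tilde\jmath}-D)-\gamma(D_{\hat\jmath}-D).$$
By (17), the leading bias terms cancel. Since $(\lambda^\circ)^\beta\asymp\sigma/\sqrt{\lambda^\circ}$, (18) yields
$$\sqrt{\tilde m}\,(\check D-D)=S_{j^\circ}+o_P(1)\xrightarrow{d}\mathcal N(0,1).$$

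It remains to show that the last projection has no effect. On $\mathcal G$ the ratio $M$ is bounded, so $r_{\hat\jmath}\asymp\psi$. Case 1 of Section 4.3 and (14) give $\bar D-D=o(\psi/\log q)$. Also
$$\check D-D=O_P(\psi\tau^{-2\alpha\beta})=o_P(\psi/\log q),$$
because $\tau\ge q^4$. Hence $P(\tilde D=\check D)\to1$. ∎

## 6. Lower bounds

All processes in this section are Gaussian.

### 6.1 Likelihood ratios

Let $f_1=f_0(1+g)$, with $f_0>0$ and $g\ge-\delta$ for some $\delta\in[0,1)$. Let $P_0,P_1$ be the corresponding laws of the sample, and put $\Lambda=\log(dP_1/dP_0)$. For every event $A$ and real $x$,
$$P_1(A)\le e^xP_0(A)+P_1(\Lambda>x). \tag{19}$$

Let $\mathcal P_N$ be the span of $e^{it\lambda}$, $1\le t\le N$, in $L^2(f_0\,d\lambda)$. Diagonalise the two covariance matrices simultaneously. This gives an orthonormal basis $(Q_i)$ of $\mathcal P_N$ and numbers $\mu_i=\int g|Q_i|^2f_0\ge-\delta$ such that, under $P_1$,
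$$\Lambda=\tfrac12\sum_i\bigl(\mu_i\chi_i^2-\log(1+\mu_i)\bigr),$$
with independent standard normal $\chi_i$. Put
$$\mathcal K_N(\lambda)=\sum_i|Q_i(\lambda)|^2=\sup\Bigl\{|Q(\lambda)|^2:\ Q\in\mathcal P_N,\ \int|Q|^2f_0=1\Bigr\}.$$
By Jensen's inequality, $\sum\mu_i^2\le H:=\int g^2\mathcal K_Nf_0$. Since $\mu-\log(1+\mu)\le\mu^2/(2(1-\delta))$ for $\mu\ge-\delta$,
$$E_{P_1}\Lambda\le\frac H{4(1-\delta)},\qquad \operatorname{Var}_{P_1}\Lambda\le\frac H2. \tag{20}$$

### 6.2 The least favourable perturbation

Define
$$G(u)=\operatorname{sign}(a_\beta-\log u)\bigl(|a_\beta-\log u|-u^\beta\bigr)_+,\qquad \rho(u)=G(u)-(a_\beta-\log u).$$
The following hold, with constants locally uniform in $\beta$:

* $\int_0^\infty G^2=I_\beta$, the support of $G$ is bounded, and $-C\le G(u)\le C+|\log u|$;
* $|\rho(u)|\le\min(u^\beta,|a_\beta-\log u|)$, and $\rho(u)=-u^\beta$ near 0.

For $d,\ell>0$,
$$e^{dG(|\lambda|/\ell)}=e^{d(a_\beta+\log\ell)}\,|\lambda|^{-d}\,e^{d\rho(|\lambda|/\ell)}. \tag{21}$$

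**Lemma 6.** Let $0<\eta<1/2$, and let $P_0$ be the law of standard white noise. For large $N$ there is $f_1\in\mathcal F(\beta,L)$, with memory parameter $(1-\eta)\psi$, such that
$$P_1(A)\le e^{(1-\eta)\tau^2/2}P_0(A)+o(1).$$
This holds uniformly over events $A$ and locally uniformly in $\beta\in(0,B)$.

*Proof.* Take $d=(1-\eta)\psi$, $\ell=(\psi/L)^{1/\beta}$ and $f_1=(2\pi)^{-1}e^{dG(|\lambda|/\ell)}$. Then $|d\rho(|\lambda|/\ell)|\le(1-\eta)L|\lambda|^\beta$. The same quantity is also $O(d\log N)=o(1)$ on $[-\pi,\pi]$. By (21), $f_1\in\mathcal F(\beta,L)$ for large $N$.

Here $\delta=O(d)$ and $\mathcal K_Nf_0=N/(2\pi)=\sigma^{-2}$. By dominated convergence and (1),
$$H=2\sigma^{-2}\ell\int_0^\infty(e^{dG}-1)^2=(2+o(1))(1-\eta)^2\tau^2 .$$
By (20) and Chebyshev's inequality, $P_1(\Lambda>(1-\eta)\tau^2/2)=O(\tau^{-2})$. Now apply (19). ∎

**Proof of Theorem 2(b).** Take $n=\lfloor\log N/\log\log N\rfloor$ equally spaced values of $\beta$ in $[\beta_1,\beta_2]$. Let $\psi_i$ and $P^{(i)}$ be the corresponding rates and laws from Lemma 6. We have
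$$\log\psi=\frac\beta{2\beta+1}\log(\tau^2/N)+O(1),$$
so the ratios $\psi_i/\psi_{i+1}$ tend to infinity uniformly.

For any estimator $\hat D$, the events
$$A_i=\{|\hat D-(1-\eta)\psi_i|\le(1-2\eta)\psi_i\}\subset\{\eta\psi_i\le\hat D\le2\psi_i\}$$
are therefore disjoint. One of them has $P_0(A_i)\le1/n$. For that $i$,
$$P^{(i)}(A_i)\le(\log N)^{1-\eta}/n+o(1)\to0 .$$
This is the assertion with $2\eta$ in place of $\eta$. ∎

**Proof of Theorem 3(b).** White noise belongs to every class. Letting $\beta'\uparrow B$ in the hypothesis gives $E_{P_0}|\hat D|^p\le N^{-p(1-\alpha_B)/2+o(1)}$. By Markov's inequality,
$$P_0(\hat D\ge\eta\psi)\le N^{-p(\alpha-\alpha_B)/2+o(1)}=e^{-(1+o(1))\tau^2/2}.$$
Lemma 6 gives $P_1(\hat D\ge\eta\psi)\to0$. The memory parameter under $P_1$ is $(1-\eta)\psi$, so $\liminf\mathcal R_N\ge(1-2\eta)^p$. Let $\eta\to0$. ∎

### 6.3 Proof of Theorem 1(b)

**A contiguity statement.** Suppose $f_0\asymp|\lambda|^{-D_0}$ on $[-\pi,\pi]$, with $0\le D_0\le1/3$. Fix $L'>0$, and put
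$$d=2N^{-\alpha\beta},\qquad \ell=(d/L')^{1/\beta},\qquad f_1=f_0\,e^{dG(|\lambda|/\ell)} .$$
We claim that
$$P_0(A_N)\to0\quad\Longrightarrow\quad P_1(A_N)\to0. \tag{22}$$

Each $Q\in\mathcal P_N$ is its own convolution with a Dirichlet kernel, which is bounded by $C\min(N,1/|x|)$. By Cauchy–Schwarz,
$$\mathcal K_N(\lambda)\le C\int_{-\pi}^\pi\min(N^2,x^{-2})\bigl(|\lambda|^{D_0}+|x|^{D_0}\bigr)dx\le CN\bigl(|\lambda|^{D_0}+N^{-D_0}\bigr).$$
Since $N\ell\ge1$ for large $N$,
$$H\le CN\ell\int_0^\infty(e^{dG(u)}-1)^2(1+u^{-D_0})\,du\le CN\ell d^2=O(1).$$
Now (19) and (20) give (22).

**Construction.** Suppose an estimator sequence $\hat D_N$ as in Theorem 1(b) exists. Start from $f^{(0)}=\exp(|\lambda|^\beta)$. We choose $N_1<N_2<\cdots$ inductively and set
$$d_k=2N_k^{-\alpha\beta},\qquad \ell_k=(4^kd_k)^{1/\beta},\qquad f^{(k)}=f^{(k-1)}e^{d_kG(|\lambda|/\ell_k)} .$$
We always take $N_k$ large enough that $d_k(1+|\log\ell_k|)\le4^{-k}$. By (21),
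$$f^{(k)}=c^{(k)}|\lambda|^{-D^{(k)}}\exp\Bigl(|\lambda|^\beta+\sum_{i\le k}d_i\rho(|\lambda|/\ell_i)\Bigr),\qquad D^{(k)}=\sum_{i\le k}d_i\le\tfrac13,$$
where $c^{(k)}$ converges to a positive limit.

The $i$-th summand in the exponent is at most $4^{-i}|\lambda|^\beta$ in absolute value, and equals $-4^{-i}|\lambda|^\beta$ near 0. So each $f^{(k)}$ satisfies (H$_\beta$) with $\theta>0$. Also $f^{(k)}\asymp|\lambda|^{-D^{(k)}}$ and $f^{(k)}\le C|\lambda|^{-1/3}$, uniformly in $k$.

Put $A_k=\{\hat D_{N_k}\le D^{(k-1)}+N_k^{-\alpha\beta}\}$. We can choose $N_k$ so large that
$$P_{f^{(k)}}(A_i)>1/2\qquad\text{for all }i\le k .$$
For $i=k$, this follows from the assumed rate at $f^{(k-1)}$ and from (22). For $i<k$, note that $f^{(k)}\to f^{(k-1)}$ in $L^1$ as $N_k\to\infty$. The Gaussian laws of the first $N_i$ observations then converge in total variation, so the earlier strict inequalities persist.

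By dominated convergence, $f^{(k)}$ converges in $L^1$ to a spectral density $f$ with memory parameter $D=\sum d_i$. This $f$ satisfies (H$_\beta$) with $\theta=1-\sum_{i\ge1}4^{-i}=2/3$. Passing to the limit gives $P_f(A_k)\ge1/2$ for every $k$.

On $A_k$ we have $D-\hat D_{N_k}\ge N_k^{-\alpha\beta}$. This contradicts the assumed rate at $f$. ∎
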